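\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[noend,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\BM}{\textsc{Borda-Monroe}}

\title{Monroe's Rule with Borda Scores Can Be Approximated\\ within $9/10$ but Not within $0.945$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of maximizing total Borda satisfaction under Monroe's multiwinner rule. Skowron, Faliszewski, and Slinko gave a randomized $(0.715-\epsilon)$-approximation algorithm and asked if there is an approximation scheme. We give a deterministic polynomial-time $\frac{9}{10}$-approximation algorithm. Under the Unique Games Conjecture, a proof of which was recently announced, we show that achieving ratio $0.945$ is $\np$-hard. If the committee is a $\kappa$ fraction of the alternatives, then under the same conjecture and $\p\neq\np$ the best possible ratio is $1-\Theta(\kappa(1-\kappa))$, and for small $\kappa$ it is $1-\frac{\kappa}{2}+O(\kappa^2)$.
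\end{abstract}

\section{Introduction}

Many allocation tasks have two parts: we must decide which resources to open, and who will use each of them. Monroe's rule~\cite{monroe} treats the election of a committee in this way. It selects the representatives and also divides the voters evenly among them.

For an example, think of a department with $n$ students and $m$ proposed seminars. It can staff $K$ of the seminars, each in a room with $\frac nK$ seats. Every student ranks all the proposals, and a student who is placed in his or her $j$'th choice has satisfaction $m-j$ (the Borda score). The department wants to maximize the total satisfaction. If we read voters for students and candidates for seminars, this is winner determination under Monroe's rule. If the rooms have unlimited size, we get the rule of Chamberlin and Courant~\cite{cc}.

Both rules are $\np$-hard to compute~\cite{prz,lb,bsu}. Skowron, Faliszewski, and Slinko~\cite{sfs12,sfs15} found a polynomial-time approximation scheme (PTAS) for the Chamberlin--Courant rule. For Monroe's rule they gave a greedy algorithm with ratio about $1-\frac{K}{2m}$, and combined it with random sampling to get ratio $0.715-\epsilon$ on all instances. To our knowledge this is the best published guarantee. They left open whether Monroe's rule has a PTAS. As in their work, we assume throughout that $K$ divides $n$. Our results are as follows.

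\begin{enumerate}
\item There is a deterministic polynomial-time $\frac{9}{10}$-approximation algorithm (Theorem~\ref{thm:main}).
\item Under the Unique Games Conjecture, it is $\np$-hard to achieve ratio $0.945$ (Theorem~\ref{thm:hard}). So the worst-case loss of our algorithm is less than twice the loss that is unavoidable.
\item For instances with $K=\kappa m$, under the same conjecture and $\p\ne\np$, the best possible ratio is $1-\Theta(\kappa(1-\kappa))$ over the whole range of $\kappa$. It also equals $1-\frac\kappa2+O(\kappa^2)$, so for small committees the greedy algorithm of~\cite{sfs12} is optimal to first order (Theorem~\ref{thm:density}).
\end{enumerate}

A proof of the Unique Games Conjecture appears in a recent preprint~\cite{ugt}. Given that result, our hardness theorems need only $\p\neq\np$. We keep the conjecture in the statements to make the dependence visible.

Our algorithm keeps a part of a fractional solution, and then fills the empty seats with the agents that are left over. Borda scores make the second step cheap, because each agent likes a constant fraction of all the alternatives. How much to keep, and where to put the empty seats, depends on the rankings of the leftover agents. Who is left over depends in turn on these choices. We resolve this by letting each agent propose the choices that suit his or her own ranking, and by averaging the proposals with weights obtained from a Markov chain.

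Our work builds on several lines of research. Approximation algorithms for the Chamberlin--Courant rule were first studied by Lu and Boutilier~\cite{lb}, and sharp bounds were given by Munagala, Shen, and Wang~\cite{msw}. For Monroe's rule with arbitrary scoring functions, submodularity gives ratio $1-\frac1e$~\cite{sfs15}. Filmus, Schwartz, and Smal~\cite{fss} studied submodular maximization when a fraction $c$ of the ground set is to be chosen. There, the measured continuous greedy algorithm of Feldman, Naor, and Schwartz~\cite{fns} has ratio $1-(1-c)^{1/c}$. Our rounding achieves this trade-off separately for each alternative. It adapts the Poisson clock argument of Calinescu et al.~\cite{ccpv}, and it moves between assignments along alternating paths, as in the work of Chekuri, Vondr\'ak, and Zenklusen~\cite{cvz}. We also use the round-or-cut method of Carr et al.~\cite{cflp}, which An, Singh, and Svensson~\cite{ass} applied to capacitated facility location.

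Our hardness proofs start from the pairwise independence test of Austrin and Mossel~\cite{am}, from which we derive a covering problem with balanced loads. Related hardness results for covering with a constant fraction of the sets are due to Austrin and Stankovi\'c~\cite{as}.

\section{Preliminaries}

We first define the problem and its fractional version, and then state the known results that we need.\medskip

\noindent\textbf{Monroe Assignments.}\quad
There is a set $N=[n]$ of \emph{agents}, a set $A$ of $m\ge2$ \emph{alternatives}, and a committee size $K\le m$ such that $q=\frac nK$ is an integer. Each agent $i$ has a strict order over $A$, and $\pos_i(a)$ is the position of $a$ in this order. We normalize the Borda scores by setting
\[
u_{ia}=\frac{m-\pos_i(a)}{m-1}\in[0,1].
\]
A \emph{Monroe assignment} is a function $\Phi\colon N\to A$ that uses $K$ alternatives, each for exactly $q$ agents. Its \emph{satisfaction} is $\sum_i u_{i\Phi(i)}$. In the problem \BM{} we seek a Monroe assignment of maximum satisfaction, and we denote this maximum by $\OPT$. (In~\cite{sfs12} the problem is called $\alpha_{\mathrm{B,dec}}$-\textsc{Monroe-Assignment-Dec}.) An $r$-approximation algorithm always returns a Monroe assignment with satisfaction at least $r\cdot\OPT$.

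\begin{proposition}[\cite{sfs12,sfs15}]\label{prop:greedy}
\BM{} has a deterministic polynomial-time algorithm with approximation ratio $1-\frac{K-1}{2(m-1)}-\frac{H_K}{K}$, where $H_K$ is the $K$'th harmonic number.
\end{proposition}

\noindent\textbf{Fractional Assignments.}\quad
Our matrices have rows indexed by $N$ and columns indexed by $A$. We write $u\cdot X=\sum_{i,a}u_{ia}X_{ia}$, and $\|\cdot\|_1$ denotes the sum of the absolute values of the entries. A \emph{fractional solution} is a pair $(x,y)$, where $x\geq0$ is a matrix and $y\in[0,1]^A$, such that
\[
\sum_a x_{ia}=1\ \text{ for each } i,\qquad \sum_i x_{ia}=qy_a\ \text{ for each } a.
\]
It follows that $\sum_a y_a=K$. The \emph{integral solutions}, those with all entries in $\{0,1\}$, correspond to Monroe assignments. For $S\subseteq A$, let $P(S)$ be the set of nonnegative matrices whose row sums are at most $1$, whose column sums are at most $q$, and whose columns outside $S$ are zero.

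\begin{proposition}\label{prop:flow}
Given $S\subseteq A$ and $X\in P(S)$, one can compute in polynomial time a Monroe assignment with satisfaction at least $u\cdot X-q\max(0,|S|-K)$.
\end{proposition}
\begin{proof}
Add or delete alternatives until $|S|=K$. Each deletion loses at most $q$. The unused capacity of the rows now equals that of the columns in $S$, so we can increase $X$ until all these bounds are tight. The matrices for which they are tight form a transportation polytope. Its vertices are Monroe assignments, and we compute the best one.
\end{proof}

In particular, for bounded $K$ we can solve the problem exactly by trying all committees.\medskip

\noindent\textbf{Unique Games and Influences.}\quad
A \emph{unique game} consists of a biregular bipartite multigraph with sides $L$ and $R$, a label set $[M]$, and a permutation $\pi_e$ of $[M]$ for each edge $e$. A labeling $\ell\colon L\cup R\to[M]$ satisfies $e=(v,w)$ if $\pi_e(\ell(w))=\ell(v)$. The \emph{value} of the game is the largest fraction of edges satisfied by one labeling. The Unique Games Conjecture (UGC)~\cite{khot} says that for each $\delta>0$ there is an $M$ for which it is $\np$-hard to distinguish games of value at least $1-\delta$ from games of value at most $\delta$.\footnote{Biregularity is a standard assumption. To obtain it, replace each vertex by as many copies as its degree, and spread each edge evenly over the pairs of copies of its ends. This keeps the value and makes all weighted degrees equal to $1$. Then multiply the weights by a polynomially large integer and round them, keeping the degrees, by integrality of flows.}

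Let $\Omega$ be a finite set with the uniform measure. For $f\colon\Omega^M\to[0,1]$ with Efron--Stein decomposition $f=\sum_{I\subseteq[M]}f_I$, the low-degree influence of coordinate $r$ is $\Inf_r^{\le d}(f)=\sum_{I\ni r,\,|I|\le d}\E[f_I^2]$. It is convex in $f$, it is at most $1$, and its sum over all $r$ is at most $d$. We use the following special case of a theorem of Mossel~\cite{mossel}; see also~\cite[Section~2]{am}.

\begin{proposition}\label{prop:mossel}
Let $\nu$ be a distribution on $\Omega^k$ with full support, under which every two coordinates are uniform on $\Omega^2$. For each $\gamma>0$ there are $d$ and $\tau>0$ such that the following holds for all $M$. Draw $\omega^1,\dots,\omega^k\in\Omega^M$ by sampling $(\omega^1_r,\dots,\omega^k_r)$ from $\nu$ independently for each $r$. If $f\colon\Omega^M\to[0,1]$ has $\Inf_r^{\le d}(f)<\tau$ for all $r$, then $|\E\prod_jf(\omega^j)-(\E f)^k|\le\gamma$.
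\end{proposition}

\section{Hardness of Approximation}\label{sec:hard}

Under Borda scores we cannot add many dummy alternatives without making the instance easy, as Proposition~\ref{prop:greedy} shows. We therefore need a hard covering problem whose solution is a sizable fraction of the ground set. It must also spread the load evenly. Throughout this section, $k\ge3$ is a fixed integer and $p=\frac1{k-1}$.

\begin{lemma}\label{lem:cover}
Assume the UGC and fix $\gamma>0$. Consider a set $U$ and a multiset $\mathcal F$ of subsets of $U$, each of size at most $k$, such that $p|U|$ and $q=\frac{|\mathcal F|}{p|U|}$ are integers. It is $\np$-hard to distinguish the following cases.
\begin{description}
\item[Yes:] There is a set $O\subseteq U$ of size $p|U|$ such that at least $(1-\gamma)|\mathcal F|$ of the sets can each be assigned to one of their elements in $O$, with no element used more than $q$ times.
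\item[No:] Each $S\subseteq U$ meets at most $(1-(1-z)^k+\gamma)|\mathcal F|$ of the sets, where $z=|S|/|U|$.
\end{description}
\end{lemma}
\begin{proof}
We may assume that $\gamma<1$ is rational. Let $\Omega=[k-1]$ and define a distribution $\nu_0$ on $\Omega^k$ as follows. With probability $p^2$ all coordinates equal $1$. Otherwise one uniformly chosen coordinate equals $1$, and the others are independent and uniform on $\Omega\setminus\{1\}$. A given coordinate equals $1$ with probability $p^2+\frac{1-p^2}{k}=p$, and two given coordinates do so with probability $p^2$. Hence every two coordinates are uniform on $\Omega^2$. Let $\nu$ be the mixture of $\nu_0$ and the uniform distribution, the latter with weight $\frac\gamma2$. Take $d$ and $\tau$ from Proposition~\ref{prop:mossel} for error $\frac\gamma2$, and choose $\delta<\min(\frac{\gamma}{2k},\frac{\gamma\tau^2}{8d})$.

Given a unique game, let $U=R\times\Omega^M$. We generate a random set as follows. Pick a uniform $v\in L$ and $k$ independent uniform edges $e_j=(v,w_j)$ at $v$. Draw $\omega^1,\dots,\omega^k$ as in Proposition~\ref{prop:mossel}. The set consists of the points $(w_j,\omega^j\circ\pi_{e_j})$ for $j\in[k]$, each of which is uniform on $U$. The multiset $\mathcal F$ lists the outcomes with multiplicities proportional to their probabilities, scaled so that $q$ is an integer. It has polynomial size.

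Suppose that a labeling $\ell$ satisfies at least a $1-\delta$ fraction of the edges. Let $O=\{(w,\omega):\omega_{\ell(w)}=1\}$. For an outcome of the experiment, let $J=\{j:\omega^j_{\ell(v)}=1\}$. If $j\in J$ and $e_j$ is satisfied, then the $j$'th point is in $O$, and we give it a share $\frac1{|J|}$ of the set. The set is fully assigned with probability at least $1-\frac\gamma2-k\delta\ge1-\gamma$. To bound the loads, put $c=\E[\frac1{|J|}\mid j\in J]$. By symmetry, $kpc=\Pr[J\ne\emptyset]\le1$. Conditioned on $v$, the edges, and $\omega^j$, the expected share of the $j$'th point is $0$ or $c$. So each element receives at most $kc|\mathcal F|/|U|\le q$ in total. By integrality of flows, we are in the Yes case.

Now suppose that the game has value at most $\delta$, and fix $S\subseteq U$. Let $f_w(\omega)$ be the indicator of $(w,\omega)\notin S$. Let $f_v(\omega)$ be the average of $f_w(\omega\circ\pi_e)$ over the edges $e=(v,w)$ at $v$. The fraction of sets that miss $S$ is $\E_v\E\prod_jf_v(\omega^j)$.

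We use the standard decoding argument~\cite{kkmo}. Call $v$ influential if $\Inf_r^{\le d}(f_v)\ge\tau$ for some $r$, and label it with such an $r$. By convexity, at least a $\frac\tau2$ fraction of its edges $e=(v,w)$ have $\Inf^{\le d}_{\pi_e^{-1}(r)}(f_w)\ge\frac\tau2$. Each $f_w$ has at most $\frac{2d}\tau$ coordinates with influence this large, and we label $w$ with a random one, if there is any. If a $\frac\gamma2$ fraction of $L$ were influential, we would satisfy in expectation at least a $\frac{\gamma\tau^2}{8d}>\delta$ fraction of the edges, which is impossible. By Proposition~\ref{prop:mossel} and Jensen's inequality, the fraction of sets that miss $S$ is thus at least $\E_v(\E f_v)^k-\gamma\ge(1-z)^k-\gamma$.
\end{proof}

We now place copies of this instance at the bottom of a ranking that all agents nearly share. The following function bounds the value of a copy at relative depth $t$, when each selected alternative is charged $1-\mu$:
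\[
\varphi(t)=\max_{z\in[0,1]}\Big[(\mu-t)z+tp\big(1-(1-z)^k\big)\Big].
\]
It is convex and $1$-Lipschitz. Let $t\geq\mu>0$ and $\rho=\frac{1-\mu/t}{1+p}$. Differentiation shows that the maximum is attained at $1-z=\rho^p$. Since $\rho^p\le1-p(1-\rho)$, we get
\begin{equation}\label{eq:phi}
\varphi(t)=t\big(\rho^{1+p}-(1+p)\rho+p\big)\le tp(1-\rho)^2\le tp\Big(p+\frac\mu t\Big)^2.
\end{equation}

\begin{lemma}\label{lem:election}
Assume the UGC. Fix rationals $0\le h\le b<1$ and $0<\mu\le b$. Put $\kappa=h+p(1-b)$ and $I=\int_b^1\varphi(t)\,dt$. Define $c$ and $s$ in either of the following ways:
\begin{enumerate}
\item[(a)] $c=\kappa-\frac{h^2}2$ and $s=(1-\mu)\kappa+\frac{\mu^2}2+I$;
\item[(b)] provided that $h=b$, $c=\kappa$ and $s=(1-\mu)\kappa+\mu h+I$.
\end{enumerate}
Then for each constant $r>s/c$ it is $\np$-hard to $r$-approximate \BM{} on instances with $K=\kappa m$.
\end{lemma}
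\begin{proof}
Take $C$ disjoint copies of an instance from Lemma~\ref{lem:cover}, where $\gamma$ is small and $C$ is a large constant for which $m=\frac{C|U|}{1-b}$ and $hm$ are integers. The alternatives are $a_1,\dots,a_m$, and we call $a_1\succ\dots\succ a_m$ the master order. The last $(1-b)m$ alternatives are the elements of the copies of $U$, listed copy after copy.

For each set in each copy there is an agent, whose order is obtained from the master order by moving the elements of that set to the top. For each $j\le hm$ there are $q$ further agents. In variant~(a) they have the master order, and in variant~(b) they move $a_j$ to the top. We set $K=\kappa m$, so that $n=C|\mathcal F|+qhm=qK$. Write $t_j=\frac jm$. Up to an error $O(\frac1C)$, an agent assigned to $a_j$ gets $1-t_j$, plus a \emph{bonus} $t_j$ if he or she moved $a_j$.

In the Yes case, we select $a_1,\dots,a_{hm}$ and the copies of $O$. Each $a_j$ with $j\le hm$ takes its own $q$ agents. We assign the others as in Lemma~\ref{lem:cover} and complete the assignment arbitrarily. This gives $\OPT\ge(c-O(\gamma+\frac1C))qm$.

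In the No case, let $S$ be the committee of any Monroe assignment. We measure satisfaction in units of $q$. Apart from the errors, it consists of the bonuses and of
\[
\sum_{a_j\in S}(1-t_j)=(1-\mu)\kappa m+\sum_{a_j\in S}(\mu-t_j).
\]
Consider the last sum together with the bonuses. The first $bm$ alternatives contribute at most $\sum_j\max(0,\mu-t_j)\le\frac{\mu^2}{2}m$ in variant~(a), and at most $\mu hm$ in variant~(b). Now take a copy whose last element has $t_j=t$, and let $z$ be the fraction of its elements that are in $S$. An agent of this copy gets a bonus only if his or her set meets $S$. As $|\mathcal F|=qp|U|$, the copy contributes at most
\[
|U|\Big[(\mu-t)z+tp\big(1-(1-z)^k\big)+O\big(\gamma+\tfrac1C\big)\Big]\le|U|\Big[\varphi(t)+O\big(\gamma+\tfrac1C\big)\Big].
\]
Since $|U|=\frac{1-b}{C}m$, summing over the copies gives $m$ times a Riemann sum for $I$, up to the error terms. Thus $\OPT\le(s+O(\gamma+\frac1C))qm$. For small $\gamma$ and large $C$, an $r$-approximation algorithm tells the two cases apart.
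\end{proof}

\begin{theorem}\label{thm:hard}
Assume the UGC. Unless $\p=\np$, \BM{} has no polynomial-time $0.945$-approximation algorithm, even for $K=\frac38m$.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:election}(a) with $k=5$, $h=\frac15$, $b=\frac3{10}$, and $\mu=\frac14$. Then $\kappa=\frac38$, $c=0.355$, and $s=0.3125+I$. The equality in~\eqref{eq:phi} gives the following upper bounds.
\[
\begin{array}{c|ccccccccc}
t&0.3&0.35&0.4&0.5&0.6&0.7&0.8&0.9&1\\\hline
10^5\varphi(t)&4918&4282&3882&3406&3143&2987&2892&2837&2807
\end{array}
\]
As $\varphi$ is convex, the trapezoid rule bounds $I$ from above, and it gives $I<0.02296$. Hence $s<0.33546<0.945\,c$.
\end{proof}

For rational $\kappa\in(0,1)$, let $r(\kappa)$ be the supremum of the ratios achievable in polynomial time on instances with $K=\kappa m$.

\begin{theorem}\label{thm:density}
Assume the UGC and $\p\ne\np$. Then $1-\frac\kappa2\le r(\kappa)\le1-\frac\kappa2+16\kappa^2$. Moreover, $1-r(\kappa)=\Theta(\kappa(1-\kappa))$, with absolute implied constants.
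\end{theorem}
\begin{proof}
Proposition~\ref{prop:greedy}, with exhaustive search for bounded $K$, gives $r(\kappa)\ge1-\frac\kappa2$. Next, an arbitrary committee omits at most $m-K$ members of an optimal one, so by Proposition~\ref{prop:flow} it loses at most $q(m-K)$. A uniformly random Monroe assignment shows that $\OPT\ge\frac n2$. Hence $r(\kappa)\ge1-\frac{2(1-\kappa)}\kappa$. Together, these bounds give $1-r(\kappa)=O(\kappa(1-\kappa))$.

The first upper bound on $r(\kappa)$ is trivial for $\kappa>\frac14$. For $\kappa\le\frac14$, let $k-1=\lfloor\frac1{2\kappa}\rfloor$, so that $2\kappa\le p\le3\kappa$. Use Lemma~\ref{lem:election}(a) with $h=0$, $b=1-\frac\kappa p\ge\frac12$, and $\mu=\kappa$. On $[b,1]$, inequality~\eqref{eq:phi} gives $\varphi(t)\le p\kappa^2(9t+6+\frac1t)\le16p\kappa^2$. Thus $I\le16\kappa^3$ and $s/c\le1-\frac\kappa2+16\kappa^2$. In particular, $1-r(\kappa)\ge\frac\kappa4$ for $\kappa\le\frac1{64}$.

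For $\kappa>\frac1{64}$, use Lemma~\ref{lem:election}(b) with $p=\frac1{1024}$, $h=b=\frac{\kappa-p}{1-p}\ge8p$, and $\mu=\frac h2$. On $[h,1]$ we have $4p\le\frac\mu t\le\frac12$, so~\eqref{eq:phi} gives $\varphi(t)\le\frac{25}{32}p\mu$. Therefore
\[
c-s=\mu p(1-h)-I\ge\tfrac7{32}\mu p(1-h)\ge\tfrac78p^2(1-\kappa).
\]
Since $c\le1$, this is also a lower bound on $1-r(\kappa)$.
\end{proof}

\section{Approximation Algorithm}\label{sec:alg}

We now turn to the $\frac9{10}$-approximation. Exhaustive search handles bounded $K$, and Proposition~\ref{prop:greedy} handles large $K$ below $\frac m6$. So, until the proof of Theorem~\ref{thm:main}, we assume that $K\ge\frac m6$ and that $K$ exceeds a sufficiently large absolute constant. We put $\eta=\frac1{20000}$, and all constants hidden in $O(\cdot)$ are absolute.

We are given a rational fractional solution $(x,y)$. A \emph{cut} is a linear inequality that is violated by $(x,y)$ and satisfied by all integral solutions. Our aim is to find either a cut or a Monroe assignment with satisfaction at least $0.9\,u\cdot x$.

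\subsection{Planning the Assignment}

The rounding will, in effect, select alternative $a$ with probability $z_a$ and keep a fraction $\beta_a$ of column $a$ of $x$. The next definition describes the pairs that it can realize.

\begin{definition}
A \emph{schedule} is a pair of vectors $\beta\in[0,0.9]^A$ and $z\in[0,1]^A$ such that $\sum_az_a=K$ and $z_a\ge1-(1-\beta_a)^{y_a}$ for each $a$.
\end{definition}

The function $\beta\mapsto1-(1-\beta)^{y_a}$ is convex and is at least $\beta y_a$. So the schedules form a convex set, and the planned number of empty seats of $a$, which is $q(z_a-\beta_ay_a)$, is nonnegative. We first find a schedule that would be good if every leftover agent had the ranking of one fixed agent. Throughout this proof, Borda scores enter through the fact that they are spread evenly over $[0,1]$.

\begin{lemma}\label{lem:one}
For each agent $j$, one can compute in polynomial time a schedule with
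\begin{equation}\label{eq:one}
\sum_a\big(\beta_ay_a+(z_a-\beta_ay_a)u_{ja}\big)\ge(0.9+2\eta)K.
\end{equation}
\end{lemma}
\begin{proof}
We give each alternative $a$ a list of \emph{options} $(\beta,z)$. They are $(0,0)$, $(0.9,1)$, and the pairs $(\beta,1-(1-\beta)^{y_a})$ for $\beta\in\{0.4,0.45,\dots,0.9\}$. In the latter pairs we round $z$ up, by at most $\frac1m$, to a rational in $[0,1]$. We then choose a convex combination of the options of each alternative, so as to maximize the left side of~\eqref{eq:one} subject to $\sum_az_a=K$. This is a feasible linear program, and its solutions are schedules.

Write $g=u_{ja}$. As $a$ varies, $g$ takes each of the values $0,\frac1{m-1},\dots,1$ once. By duality and $\sum_ay_a=K$, the optimum equals $0.9K+\min_{\lambda\in\mathbb R}\sum_aG_a(\lambda)$, where
\[
G_a(\lambda)=\max_{\text{options }(\beta,z)}\Big[y_a\big(\beta(1-g)+\lambda-0.9\big)+(g-\lambda)z\Big].
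\]
So it suffices to show that $\sum_aG_a(\lambda)\ge10^{-4}K$ for every $\lambda$. The first two options give
\begin{align}
G_a(\lambda)&\ge y_a(\lambda-0.9),\label{eq:opt0}\\
G_a(\lambda)&\ge(1-y_a)(g-\lambda)+y_a\tfrac g{10}\ge\min\big(g-\lambda,\tfrac g{10}\big).\label{eq:opt1}
\end{align}
For $\lambda\le0$ the sum is at least $\frac m{20}$ by~\eqref{eq:opt1}. For $\lambda\ge0.95$ it is at least $\frac K{20}$ by~\eqref{eq:opt0}. For $0.9\le\lambda\le0.95$, the two bounds give $G_a(\lambda)\ge\max(0,g-0.95)$, and the sum is at least $\frac m{800}-O(1)$.

It remains to consider $0<\lambda<0.9$. For $g\ge\lambda$ we use~\eqref{eq:opt1}, and note that
\[
\int_\lambda^1\min\big(g-\lambda,\tfrac g{10}\big)\,dg=\frac1{20}-\frac{\lambda^2}{18}.
\]
For $g<\lambda$, write $g=\lambda(1-\tau)$ and $\omega=\frac1\lambda$. For $c>0$ and $\tau\ge0$, let
\[
D(c,\tau)=\sup_{v\ge0}\big[\tau(1-e^{-v})-cv\big]=
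\begin{cases}\tau-c+c\ln(c/\tau)&\text{if }c<\tau,\\0&\text{otherwise.}\end{cases}
\]
This function is jointly convex, being a supremum of linear functions, and $0\le D(c,\tau)\le\tau$. With $T=-\ln(1-\beta)$, define
\[
c_\beta(\tau,\omega)=\frac{1-\beta+\beta\tau-(0.9-\beta)\omega}{T},\qquad
d_\beta(\tau,\omega)=D\big(c_\beta(\tau,\omega),\tau\big).
\]
Before rounding, the option with parameter $\beta$ has value $\lambda[c_\beta Ty_a-\tau(1-e^{-Ty_a})]$. So, whenever $c_\beta>0$, we get a bound that does not involve $y_a$:
\[
G_a(\lambda)\ge-\lambda\,d_\beta(\tau,\omega)-\tfrac1m.
\]
We use $\beta=\beta'$ for $\tau\in[0,0.15]$, $\beta=\beta''$ for $\tau\in(0.15,0.5]$, and $\beta=\beta'''$ for $\tau\in(0.5,1]$, with values specified below. Let $J(\omega)=\int_0^1d_\beta(\tau,\omega)\,d\tau$ for this choice. As a function of $g$, our lower bound on $G_a(\lambda)$ is bounded and has at most five concave pieces, so its total variation is $O(1)$. Comparing the sum with the integral, we obtain
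\begin{equation}\label{eq:J}
\sum_aG_a(\lambda)\ge m\lambda^2\Big(\frac{\omega^2}{20}-\frac1{18}-J(\omega)\Big)-O(1).
\end{equation}

For $\omega\ge1.8$, let $\beta'=\beta''=\beta'''=0.9$. Then $c_\beta\ge\tau/\ln10$, so $d_\beta\le\tau D(1/\ln10,1)\le0.204\,\tau$ and $J(\omega)\le0.102$. As $\lambda\le\frac59$, the right side of~\eqref{eq:J} is at least $10^{-3}m-O(1)$.

\begin{table}[t]
\centering
\begin{tabular}{c|c|rrrrr|r|r}
$(\beta',\beta'',\beta''')$&$\omega$&$d_1$&$d_2$&$d_3$&$d_4$&$d_5$&$\widehat J$&$\ell$\\\hline
$(0.7,\,0.5,\,0.4)$&1.1&0&0&29&2&74&25&48\\
&1.2&6&6&133&128&255&121&163\\\hline
$(0.7,\,0.6,\,0.5)$&1.2&6&3&183&133&342&152&163\\
&1.3&32&62&296&322&531&279&288\\\hline
$(0.7,\,0.65,\,0.55)$&1.3&32&41&315&297&568&281&288\\
&1.4&80&127&421&498&750&414&423\\\hline
$(0.8,\,0.7,\,0.6)$&1.4&54&80&432&440&776&398&404\\
&1.8&157&607&833&1417&1521&999&1044
\end{tabular}
\caption{The endpoints of the four intervals in the proof of Lemma~\ref{lem:one}. The last seven columns are in units of $10^{-4}$. The values $d_1,\dots,d_5$ and $\widehat J$ are upper bounds, and the values of $\ell$ are lower bounds.}\label{tab:cert}
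\end{table}

The remaining values of $\omega$ lie in $[1.1,1.8]$. We split this range into the four intervals of Table~\ref{tab:cert} and use the parameters given there. In each case the affine function $c_\beta$ is positive at the corners of the rectangle of pairs $(\tau,\omega)$ on which it is used, and hence on the whole rectangle. In particular, $d_{\beta'}(0,\omega)=0$. Put
\begin{gather*}
d_1=d_{\beta'}(0.15,\omega),\qquad d_2=d_{\beta''}(0.15,\omega),\qquad d_3=d_{\beta''}(0.5,\omega),\\
d_4=d_{\beta'''}(0.5,\omega),\qquad d_5=d_{\beta'''}(1,\omega).
\end{gather*}
By convexity in $\tau$, the trapezoid rule gives
\[
J(\omega)\le\widehat J(\omega):=0.075\,d_1+0.175\,(d_2+d_3)+0.25\,(d_4+d_5).
\]
On each of the four intervals, let $\ell$ be the tangent to $\frac{\omega^2}{20}-\frac1{18}$ at the midpoint. The tangent lies below the parabola, and $\ell-\widehat J$ is concave. The table shows that $\ell-\widehat J\ge6\cdot10^{-4}$ at both endpoints, so this holds on the whole interval. Since $\lambda\ge\frac59$, the right side of~\eqref{eq:J} is at least $1.8\cdot10^{-4}m-O(1)$. As $m\ge K$ and $K$ is large, the sum is at least $10^{-4}K$ in every case.
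\end{proof}

Next we average the schedules of the agents. We choose the weights so that the weight of each agent is proportional to his or her chance of being left over under the averaged schedule. Each agent can then use the empty seats that he or she proposed. The matrix $w$ below records this use.

\begin{lemma}\label{lem:plan}
One can compute in polynomial time a schedule $(\beta,z)$ and a matrix $w\ge0$ with the following properties, where $\bar x_{ia}=\beta_ax_{ia}$.
\begin{enumerate}
\item[(i)] Each row of $\bar x+w$ sums to $1$, and column $a$ sums to $qz_a$.
\item[(ii)] The entries of $w$ are at most $\frac{10}K$, its row sums are at least $\frac1{10}$, and its column sums are at least $\frac{\eta q}6$.
\item[(iii)] $u\cdot(\bar x+w)\ge0.9\,u\cdot x+\eta n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each agent $j$, mix the schedule from Lemma~\ref{lem:one} with the schedule $\beta\equiv0$, $z\equiv\frac Km$, giving weight $\eta$ to the latter. Call the result $(\beta^j,z^j)$. For it, the left side of~\eqref{eq:one} is at least $(1-\eta)(0.9+2\eta)K\ge(0.9+\eta)K$. Define
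\[
k^j_a=q(z^j_a-\beta^j_ay_a)\in\big[\tfrac{\eta q}6,q\big],\qquad
R_{ji}=1-\sum_a\beta^j_ax_{ia}\in\big[\tfrac1{10},1\big].
\]
Both $\sum_ak^j_a$ and $\sum_iR_{ji}$ equal $L_j:=n-q\sum_a\beta^j_ay_a\ge\frac n{10}$. So the $n\times n$ matrix $(R_{ji}/L_j)$ is stochastic. Take a stationary distribution, divide its $j$'th entry by $L_j$, and normalize. This gives a probability vector $\theta$ with
\begin{equation}\label{eq:stat}
\sum_j\theta_jR_{ji}=\theta_iL_i\quad\text{for each }i.
\end{equation}
Let $(\beta,z)=\sum_j\theta_j(\beta^j,z^j)$, which is a schedule, and let $w_{ia}=\theta_ik^i_a$.

Row $i$ of $w$ sums to $\theta_iL_i$, which by~\eqref{eq:stat} equals $1-\sum_a\bar x_{ia}\in[\frac1{10},1]$. Column $a$ sums to $\sum_i\theta_ik_a^i=qz_a-\sum_i\bar x_{ia}$, and this is at least $\frac{\eta q}6$. From $\theta_iL_i\le1$ we get $\theta_i\le\frac{10}n$, so $w_{ia}\le\frac{10}K$. This proves (i) and (ii).

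Averaging our bounds on the left side of~\eqref{eq:one} with weights $\theta_j$, and multiplying by $q$, gives $\sum_{i,a}\bar x_{ia}+u\cdot w\ge(0.9+\eta)n$. Since $\bar x\le0.9x$, we also have $\sum_{i,a}(1-u_{ia})\bar x_{ia}\le0.9(n-u\cdot x)$. Subtracting gives (iii).
\end{proof}

\subsection{Rounding the Plan}

We build the committee one alternative at a time, while a partial assignment $X$ drifts toward $x$. Put $\Lambda=\lceil K^{1/4}\rceil$. For $B\subseteq A$, let $x^B$ be $x$ with the columns outside $B$ set to zero.

\begin{definition}
Let $S,B\subseteq A$ and $X\in P(S)$. An \emph{exchange} for $(x,y)$ at $(S,X,B)$ is a family of matrices $X^a\in P(S\cup(\{a\}\cap B))$, one for each $a$ with $y_a>0$, such that
\[
\|X^a-X\|_1\le(\Lambda+2)q\qquad\text{and}\qquad
\Big\|\sum_ay_a(X^a-X)-(x^B-X)\Big\|_1\le\frac{2n}\Lambda.
\]
\end{definition}

\begin{lemma}\label{lem:exchange}
Given $(S,X,B)$, one can compute in polynomial time either an exchange or a cut. The encoding length of the cut is polynomial in $n$, $m$, and the encoding length of $X$.
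\end{lemma}
\begin{proof}
We first show that an exchange exists if $(x,y)$ is integral. Let $O=\{a:y_a=1\}$ and $\Delta=x^B-X$. View $\Delta$ as a flow, in which a positive entry $\Delta_{ia}$ goes from $a$ to $i$ and a negative one goes from $i$ to $a$. Decompose this flow into cycles and paths, with each path leading from a vertex of positive net outflow to a vertex of negative net outflow. Regard the components as signed matrices. They agree in sign with $\Delta$ in every entry, row sum, and column sum. Hence their norms add up to $\|\Delta\|_1\le2n$. Moreover, if we add them to $X$ with coefficients in $[0,1]$, then every entry, row sum, and column sum stays between its values in $X$ and in $x^B$.

Let $O'=(O\cap B)\setminus S$. No flow enters an alternative $a\in O'$, so the only components that touch $a$ are paths that start there. Let $\Delta^a$ be their sum. Call $a\in O'$ \emph{heavy} if $\|\Delta^a\|_1>\Lambda q$, and \emph{light} otherwise. At most $\frac{2K}\Lambda$ alternatives are heavy. Let $\Delta^*=\Delta-\sum_{a\text{ light}}\Delta^a$.

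For $a\in O$, we form $X^a$ by taking $X+\frac1K\Delta^*$, adding $\Delta^a$ if $a$ is light, and then setting all heavy columns to zero. By the observation above, $X^a$ is nonnegative and respects the row and column bounds. Its only possible nonzero column outside $S$ is $a$, and only when $a$ is light. Since $X$ is zero on the heavy columns, $\|X^a-X\|_1\le\frac{2n}K+\Lambda q=(\Lambda+2)q$. Finally, $\sum_{a\in O}(X^a-X)$ equals $\Delta$ with its heavy columns set to zero, and each of these columns has norm $q$. So we have an exchange.

Now let $(x,y)$ be arbitrary and substitute $Z^a=y_aX^a$. The conditions become
\begin{gather*}
Z^a\in y_aP(S\cup(\{a\}\cap B)),\qquad \|Z^a-y_aX\|_1\le y_a(\Lambda+2)q,\\
\Big\|\sum_a(Z^a-y_aX)-(x^B-X)\Big\|_1\le\frac{2n}\Lambda.
\end{gather*}
With auxiliary variables for the absolute values, this is a system of polynomial size that is linear jointly in $x$, $y$, and the other variables. It is feasible for every integral solution. If it is infeasible for the given $(x,y)$, then Farkas' lemma gives a nonnegative combination of its inequalities that involves only $x$ and $y$ and is violated. This is a cut. We take the combination from an extreme ray of the cone of all combinations that eliminate the other variables. That cone does not depend on $(x,y)$, which gives the bound on the encoding length.
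\end{proof}

A \emph{state} is a vector $\xi=(X,s)\in\mathbb R^{N\times A}\times\mathbb R^A$. A set $S$ and a matrix $X\in P(S)$ give the state $(X,q\mathbf 1_S)$. Our target is the state $\bar\xi=(\bar x,qz)$ from Lemma~\ref{lem:plan}. We cannot come close to it in every coordinate, but we only need to match certain averages. A \emph{test} is a linear functional on states with coefficients in $[-1,1]$. A list of tests $\psi$, with rational probability weights, defines a seminorm $\|\xi\|_*=(\E_\psi\,\psi(\xi)^2)^{1/2}\le\|\xi\|_1$.

\begin{lemma}\label{lem:round}
Given a weighted list of tests, one can compute deterministically, in polynomial time, either a cut, or a set $S$ and a matrix $X\in P(S)$ with $\|(X,q\mathbf 1_S)-\bar\xi\|_*=O(n/\Lambda)$.
\end{lemma}
\begin{proof}
Let $r_a$ be the largest integer with $(1-\frac1K)^{r_a}\ge1-\beta_a$. Then $0\le r_a\le K\ln10<3K$. By Bernoulli's inequality and the definition of a schedule,
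\[
\big(1-\tfrac{y_a}K\big)^{r_a}\ge\big(1-\tfrac1K\big)^{r_ay_a}\ge(1-\beta_a)^{y_a}\ge1-z_a.
\]
So there is $\pi_a\in[0,1]$ with $(1-\pi_a)(1-\frac{y_a}K)^{r_a}=1-z_a$. For $t\in[3K]$, let $B_t=\{a:r_a>3K-t\}$. Thus $a$ belongs to the last $r_a$ of these sets.

We first describe a random process. It starts with $S=\emptyset$ and $X=0$. In round $t\le3K$ it computes an exchange at $(S,X,B_t)$, and stops if it gets a cut instead. It draws an alternative $a$ with probability $\frac{y_a}K$ and adds it to $S$ if $a\in B_t$. It then replaces $X$ by $X^a$, with the entries rounded down to multiples of $\frac1{mK^2}$. This keeps $X$ in $P(S)$ and keeps its encoding short. There are $m$ further rounds, one for each $a$, in which $a$ is added to $S$ with probability $\pi_a$. In total there are at most $9K$ rounds.

Let $\xi_t$ be the state after round $t$, and let $\hat\xi_t$ be its expectation given the earlier rounds. We have $\|\xi_t-\xi_{t-1}\|_1\le(\Lambda+4)q$. For $t\le3K$, define an affine map $\Gamma_t$ on states by
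\[
X\mapsto X+\tfrac1K(x^{B_t}-X),\qquad s_a\mapsto s_a+\tfrac{y_a}K(q-s_a)\quad\text{for }a\in B_t,
\]
with the other $s_a$ unchanged. By the definition of an exchange,
\[
\|\hat\xi_t-\Gamma_t(\xi_{t-1})\|_1\le\frac{2n}{\Lambda K}+\frac n{K^2}\le\frac{3q}\Lambda.
\]
For the further round of $a$, let $\Gamma_t$ only replace $s_a$ by $s_a+\pi_a(q-s_a)$. In these rounds $\hat\xi_t=\Gamma_t(\xi_{t-1})$.

Let $F_t$ be the map that applies $\Gamma_{t+1},\Gamma_{t+2},\dots$ in order. Its linear part is diagonal with entries in $[0,1]$, so it does not increase $\ell_1$ distances. The state $F_0(0)$ has $s=qz$ and $X_{ia}=(1-(1-\frac1K)^{r_a})x_{ia}$. By the maximality of $r_a$, we get $\|F_0(0)-\bar\xi\|_1\le\frac nK$. By telescoping, the final state equals $F_0(0)+\sum_t(b_t+v_t)$, where
\[
b_t=F_t(\hat\xi_t)-F_t(\Gamma_t(\xi_{t-1})),\qquad v_t=F_t(\xi_t)-F_t(\hat\xi_t).
\]
On every run, $\sum_t\|b_t\|_1\le\frac{9n}\Lambda$. Given the earlier rounds, $v_t$ has mean zero and $\|v_t\|_*\le2(\Lambda+4)q$. Since $\|\cdot\|_*^2$ is a quadratic form, some outcome of round $t$ satisfies
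\[
\|v_1+\dots+v_t\|_*^2\le\|v_1+\dots+v_{t-1}\|_*^2+4(\Lambda+4)^2q^2.
\]
The deterministic algorithm examines the at most $m$ outcomes of each round and picks such a one. At the end, $\|\sum_tv_t\|_*\le6(\Lambda+4)n/\sqrt K=O(n/\Lambda)$.
\end{proof}

It remains to fill the empty seats. This is possible because $w$ spreads each agent over many alternatives.

\begin{lemma}\label{lem:fill}
Given a fractional solution $(x,y)$, one can compute deterministically, in polynomial time, either a cut or a Monroe assignment with satisfaction at least $0.9\,u\cdot x$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:plan}. For a state $\xi=(X,s)$, we compare the unused capacities with the planned ones by setting
\[
\rho_i=\frac{1-\sum_aX_{ia}}{\sum_aw_{ia}},\qquad\sigma_a=\frac{s_a-\sum_iX_{ia}}{\sum_iw_{ia}}.
\]
These are affine in $\xi$, and by property (i) they equal $1$ at $\bar\xi$. So the following are linear functionals of $\xi-\bar\xi$:
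\begin{align*}
e_i&=\sum_aw_{ia}(\sigma_a-1),&e'_i&=\sum_au_{ia}w_{ia}(\sigma_a-1),&f_a&=\sum_iw_{ia}(\rho_i-1),\\
h_1&=\sum_{i,a}u_{ia}w_{ia}(\rho_i-1),&h_2&=u\cdot(X-\bar x),&h_3&=\sum_as_a-n.
\end{align*}
Each coordinate of $\xi$ occurs in at most one $\rho_i$ and in one $\sigma_a$. By property (ii), the coefficients of $e_i$ and $e_i'$ are thus at most $\frac{60}{\eta n}$ in absolute value. Those of $f_a$ are at most $\frac{100}K\le\frac{600}m$, and those of $h_1,h_2,h_3$ are at most $1$. Hence $\frac{\eta n}{60}e_i$, $\frac{\eta n}{60}e'_i$, $\frac m{600}f_a$, $h_1$, $h_2$, and $h_3$ are tests. Give each of these six families total weight $\frac16$, spread uniformly, and apply Lemma~\ref{lem:round}. Unless we get a cut, we get $S$ and $X\in P(S)$ for which, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:err}
\sum_i(|e_i|+|e_i'|)+\sum_a|f_a|+|h_1|+|h_2|+|h_3|=O(n/\Lambda).
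\end{equation}

At this state we have $0\le\rho_i\le10$ and $0\le\sigma_a\le\frac6\eta$, and $\sigma_a=0$ for $a\notin S$. Define $Y_{ia}=X_{ia}+w_{ia}\rho_i\sigma_a$. The matrix $Y$ is nonnegative and its columns outside $S$ are zero. Row $i$ sums to $1+\rho_ie_i$, column $a\in S$ sums to $q+\sigma_af_a$, and
\[
u\cdot Y=u\cdot(\bar x+w)+h_1+h_2+\sum_i\rho_ie'_i.
\]
By~\eqref{eq:err}, we can move $Y$ into $P(S)$ by decreasing its entries by $O(n/\Lambda)$ in total. Also, $q(|S|-K)=h_3=O(n/\Lambda)$. Proposition~\ref{prop:flow} and property (iii) now give a Monroe assignment with satisfaction at least $0.9\,u\cdot x+\eta n-O(n/\Lambda)$. For large $K$ this is at least $0.9\,u\cdot x$.
\end{proof}

\subsection{Putting the Steps Together}

Let $K_0$ be an absolute constant such that, for all $K\ge K_0$, the lemmas of this section hold and $\frac{H_K}K\le\frac1{60}$. Algorithm~\ref{alg:main} uses Lemma~\ref{lem:fill} in place of a separation oracle.

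\begin{algorithm}[t]
\small
\DontPrintSemicolon
\lIf{$K<K_0$}{try all committees and return an optimal assignment}
\lIf{$K<m/6$}{return the assignment from Proposition~\ref{prop:greedy}}
\ForEach{$V\in\{0,\frac1{m-1},\frac2{m-1},\dots,n\}$}{
 run the ellipsoid method, treating each queried or output point $(x,y)$ as follows:\;
 \eIf{$(x,y)$ is not a fractional solution, or $u\cdot x<V$}{answer with a violated constraint\;}{
 apply Lemma~\ref{lem:fill}\;
 if it gives a cut, answer with that cut\;
 if it gives an assignment, record it and go to the next $V$\;}
}
return the best recorded assignment\;
\caption{The $\frac9{10}$-approximation algorithm for \BM.}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is a deterministic polynomial-time $\frac9{10}$-approximation algorithm for \BM.
\end{theorem}
\begin{proof}
For $K<K_0$ the algorithm is exact. For $K_0\le K<\frac m6$ its ratio is at least $1-\frac1{12}-\frac1{60}=\frac9{10}$. In the remaining case, let $Q_V$ be the convex hull of the integral solutions with $u\cdot x\ge V$. Given a separation oracle for a polytope with $0/1$ vertices, the ellipsoid method finds a point of the polytope, or reports that it is empty, in oracle-polynomial time~\cite[Section~6.4]{gls}. Every answer that we give is valid for $Q_V$, is violated by the queried point, and has polynomial encoding length. So each run takes polynomial time, whether or not we interrupt it.

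Consider the run with $V=\OPT$. Here $Q_V$ is nonempty, so unless the run is interrupted, it outputs a point of $Q_V$. No cut exists for such a point, and so Lemma~\ref{lem:fill} gives an assignment. In either case we record an assignment with satisfaction at least $0.9\,V=0.9\,\OPT$.
\end{proof}

\section{Conclusions}

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
Instances&Achievable ratio&Upper bound (UGC, $\p\neq\np$)\\\hline
all&$0.9$ (Theorem~\ref{thm:main})&$0.945$ (Theorem~\ref{thm:hard})\\
$K=\kappa m$, small $\kappa$&$1-\frac\kappa2-\epsilon$~\cite{sfs12}&$1-\frac\kappa2+16\kappa^2$ (Theorem~\ref{thm:density})\\
$K=\kappa m$, any $\kappa$&$1-O(\kappa(1-\kappa))$&$1-\Omega(\kappa(1-\kappa))$ (Theorem~\ref{thm:density})
\end{tabular}
\caption{Approximability of total Borda satisfaction under Monroe's rule.}\label{tab:summary}
\end{table}

We have raised the approximation ratio for Monroe's rule with Borda scores from $0.715-\epsilon$ to $\frac9{10}$, without using randomness. We have also shown that, under the UGC, ratio $0.945$ is $\np$-hard, and we have found the order of the unavoidable loss for every relative committee size. Table~\ref{tab:summary} collects these bounds.

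We have not determined the exact threshold, which lies between $0.9$ and $0.945$. Semidefinite programming helps for the related covering problem when half of the sets are chosen~\cite{fss}, and it may help here too. The constant $K_0$ in our algorithm is very large, so a practical algorithm with a comparable guarantee would be valuable. It also remains to extend the algorithm to the case where $K$ does not divide $n$.

\end{document}
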